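# The second-order term in active sequential testing of composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistician chooses sequentially which data sources to observe and must decide between composite hypotheses with error probability at most δ. To first order, the optimal expected time is Chernoff's T(θ) log(1/δ). We determine the next term for exponential families and polyhedral hypotheses, under a nondegeneracy condition. It equals κ(θ) log log(1/δ), where κ is the value of an explicit linear program combining a cost of estimation with a cost of exploration. For best-arm identification, the optimal expected time is T(θ)[log(1/δ) + ½ log log(1/δ)] + O(1). We also obtain the expansion for anomaly search with unknown normal and abnormal parameters, when any fixed number K < d of the d cells is probed at a time.

## 1. Introduction

Throughout, L = log(1/δ), and τ is the stopping time.

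**Previous results.** The first-order law Eτ ∼ T(θ)L goes back to Chernoff [3] and Albert [1]. It was proved for best-arm identification by Garivier and Kaufmann [8], for the odd-arm problem in [21], and for composite hypotheses in exponential families in [6, 18]. Degenne and Serré [5] found the first-order constant for general dominated models and left the second-order term open. The explicit upper bounds for first-order optimal algorithms that I know of [2, 4, 16] have remainders of order at least √L, while the standard lower bound is T(θ)L − O(1).

Second-order results exist for finitely many states of nature (Keener [12], Lalley and Lorden [13]). They also exist when there is no choice of experiment: Pollak [17] found a term ½ log L for one-parameter tests, and Liu and Song [15] found a √L term in multiple testing.

For anomaly search, Hemo, Gafni, Cohen and Zhao [10] prove first-order optimality with one probe at a time, using a bounded amount of exploration. They leave open the case of several probes and the case of a common but unknown normal parameter. Further first-order results are in [20].

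**New results.** We prove matching upper and lower bounds

$$\mathbb E_\theta\tau=T(\theta)L+\kappa(\theta)\log L+o(\log L).$$

In the main examples the remainder is O(1). In particular, learning the optimal design does not cost √L. The constant κ has two sources.

1. *Estimation.* Each direction in which θ can move without moving its least favourable alternative costs ½ log L nats. The number of such directions can be much smaller than the number of unknown parameters. It is 1 in best-arm identification with any number of arms, and 0 in the odd-arm problem.
2. *Exploration.* Cells that the optimal design ignores may have to be sampled about log L times, to check that no better design exists.

The lower bound builds on the arguments of Rissanen [19] and Graves and Lai [9]. The upper bound uses tracking [8], mixtures whose prior depends on the null point (compare [11]), a pilot stage modelled on [14], and ideas from nonlinear renewal theory [23].

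## 2. Setting and results

### 2.1 The model

Cell i ∈ [d] produces an i.i.d. sequence with density exp(θᵢy − ψ(θᵢ)) from a nondegenerate exponential family. The natural parameter space is an open interval Ξ, and the sequences are independent. Put μᵢ = ψ′(θᵢ) and

$$\mathrm{kl}(z,\lambda)=\psi(\lambda)-\psi(z)-\psi'(z)(\lambda-z).$$

The *actions* form a family 𝒜 of nonempty sets covering [d]. Playing action a takes one unit of time and reveals the next observation of each cell in a.

The hypotheses Θ₁, …, Θ_H, with H ≥ 2, are disjoint and nonempty. Each is a finite union of sets defined by finitely many weak or strict linear inequalities, and may have dimension less than d. The closure of their union Θ lies in Ξᵈ. The closure Λ_h of Θ∖Θ_h is a finite union of closed convex polyhedra P_j.

A procedure consists of a sampling rule, a stopping time τ and a decision ĥ, all possibly randomized. It is *δ-correct* if ℙ_θ(τ < ∞, ĥ ≠ h) ≤ δ for all h and all θ ∈ Θ_h.

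For x ∈ ℝ^𝒜 write

$$\langle x\rangle=\sum_a x_a,\qquad n_i(x)=\sum_{a\ni i}x_a,\qquad I_x(z,\lambda)=\sum_i n_i(x)\,\mathrm{kl}(z_i,\lambda_i).$$

For z ∈ Ξᵈ∖Λ_h, Chernoff's constant is

$$T_h(z)=\min\{\langle t\rangle:\ t\ge0,\ I_t(z,\lambda)\ge1\text{ for all }\lambda\in\Lambda_h\}.\tag{1}$$

Fix once and for all an optimal allocation t_h(z). We usually omit h.

A *dual* at θ is a finitely supported measure q on Λ_h such that

$$\Gamma_a(q):=\int\sum_{i\in a}\mathrm{kl}(\theta_i,\lambda_i)\,dq(\lambda)\le1\quad\text{for all }a.$$

By the minimax theorem, the supremum of the masses of duals is T(θ). The supremum is attained: by convexity one atom in each P_j suffices, and atoms of nonvanishing mass stay bounded. By complementary slackness, an optimal dual is supported on {λ : I_{t(θ)}(θ,λ) = 1}, and Γ_a(q) = 1 for every action used by an optimal allocation.

### 2.2 Regular instances

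A point of Θ_h is *regular* if there are an open box U around it, an affine space V, and a set of actions 𝒜\* with union S, such that (R1)–(R4) hold. A subscript S denotes projection on the coordinates in S.

- **(R1)** Θ ∩ U = Θ_h ∩ U = V ∩ U.
- **(R2)** On all of U, the map t(z) is C², depends only on z_S, and has support 𝒜\*.
- **(R3)** At each θ ∈ V ∩ U, every optimal allocation observes all cells of S, and some optimal dual has Γ_a < 1 for all a ⊄ S.

For z ∈ U, let λʲ(z) ∈ ℝ^S be the unique minimizer of I_{t(z)}(z,·) over (P_j)_S. It depends only on z_S.

- **(R4)** On V_S ∩ U_S, the set J of indices j for which this minimum equals 1 is constant. Each λʲ with j ∈ J is C¹ of constant rank r_j there.

Condition (R3) is a strict complementarity condition. It implies that every optimal allocation observes exactly the cells in S = S(θ). Define

$$k_j=\dim V_S-r_j .$$

This is the dimension of the fibres of the map λʲ.

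Let Ω be any relatively open subset of Θ consisting of regular points. "Almost every" and dθ refer to Lebesgue measure on its local affine pieces. For θ ∈ Ω, put

$$\mathcal B(\theta)=\{\theta'\in\Omega:\ \theta'_S=\theta_S,\ T(\theta')<T(\theta)\}.$$

These instances look like θ under its optimal design but admit a better design. Define **κ(θ) as the infimum of ⟨x⟩** over all x ∈ ℝ^𝒜 satisfying

$$\begin{aligned}
&x_a\ge0&&\text{for }a\notin\mathcal A^*,\\
&I_x(\theta,\lambda)\ge k_j/2&&\text{for }j\in J,\ \lambda\in P_j,\ \lambda_S=\lambda^j(\theta),\\
&I_x(\theta,\theta')\ge1&&\text{for }\theta'\in\mathcal B(\theta).
\end{aligned}\tag{2}$$

Integrating against an optimal dual gives κ ≥ 0. Both Λ_h and 𝓑(θ) lie outside U, so a large multiple of the all-ones vector **1** is feasible. Hence κ is locally bounded.

### 2.3 Main theorems

**Theorem 1.**

(a) There is a family of δ-correct procedures such that 𝔼_θτ ≤ T(θ)L + O(log L) for every θ ∈ Ω, and

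$$\mathbb E_\theta\tau\le T(\theta)L+(\kappa(\theta)+o(1))\log L$$

at every θ ∈ Ω where κ is continuous.

(b) Suppose a family of δ-correct procedures satisfies 𝔼_θτ ≤ T(θ)L + O(L^ε) for all θ ∈ Ω and all ε > 0. Then, along any sequence with Lₙ ≥ 2ⁿ,

$$\liminf\frac{\mathbb E_\theta\tau-T(\theta)L}{\log L}\ge\kappa(\theta)\quad\text{for almost every }\theta\in\Omega .$$

If S = [d] and all k_j equal k, then κ = kT/2: take x = kt/2 and compare with an optimal dual. In this case we determine the optimum up to a bounded number of observations.

**Theorem 2.** Suppose that, at each θ ∈ Ω, we have S = [d] and k_j = k(θ) for all j ∈ J.

(a) There is a family of δ-correct procedures such that, locally uniformly on Ω,

$$\mathbb E_\theta\tau\le T(\theta)\Big(L+\frac{k(\theta)}2\log L\Big)+O(1).$$

(b) For each compact 𝒦 ⊂ Ω there is a constant C such that, for L ≥ C, every δ-correct procedure satisfies

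$$\int_{\mathcal K}\exp\Big(L+\frac{k(\theta)}2\log L-\frac{\mathbb E_\theta\tau}{T(\theta)}\Big)d\theta\le C .$$

Thus a procedure can beat T(L + (k/2) log L) by RT observations only on a set of volume at most Ce^{−R}. By Jensen's inequality, its average gain is O(1).

Some regularity is necessary, as the next result shows. For a dual q, put g(q) = ∫(θ − λ) dq.

**Proposition 3.** Let θ ∈ Θ_h∖Λ_h. Suppose two optimal duals have different values of gᵢ, for a cell i observed by every optimal allocation. Then there is c > 0 such that, for large L, every δ-correct procedure has 𝔼_θτ ≥ T(θ)L + c√L.

For full-dimensional hypotheses, however, only (R3) is a real restriction.

**Proposition 4.** Let the family be Gaussian with known variance, Bernoulli, Poisson or exponential, and let t be the optimal allocation of least norm. Let Θ′ be the set of interior points of the hypotheses at which the condition in (R3) holds for some S. Then Ω can be chosen of full measure in Θ′, with κ continuous almost everywhere.

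The condition in (R3) holds with S = [d] whenever each cell can change the answer on its own. Best-arm, top-m and threshold identification are examples.

### 2.4 Applications

**Corollary 5 (best arm).** Let Ξ = ℝ, let the actions be the single cells, and let Θ_h = {θ : θ_h > θᵢ for all i ≠ h}. Outside a relatively closed null set, which is empty for Gaussian arms, Theorem 2 applies with k = 1. The optimal expected time is therefore

$$T(\theta)\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+O(1).$$

Next consider the model of [10, §III-C]. There are d ≥ 3 cells, and the actions are all K-element sets. Under Θ_h, cell h has an unknown parameter θ¹ ∈ (β, β₁). All other cells share an unknown parameter θ⁰ ∈ (α₀, α), where α < β.

Assume that (d−1) kl(θ¹,θ⁰) > kl(θ⁰,β) throughout the model. This is automatic for Gaussians, and it follows from the large-system assumption of [10, §III-A]. Put

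$$A(\nu)=\mathrm{kl}(\theta^1,\nu),\qquad B(\nu)=\frac{\mathrm{kl}(\theta^0,\beta)+(d-2)\,\mathrm{kl}(\theta^0,\nu)}{d-1},$$

$$D=\min_{\theta^0\le\nu\le\alpha}\big[(K-1)B(\nu)+\max\{A(\nu),B(\nu)\}\big],$$

and let ν\* be the minimizer.

**Corollary 6 (anomaly search).** For K < d, the optimal expected time at almost every instance is as follows. The first two rows hold in the sense of Theorem 2, and the third in the sense of Theorem 1.

| Case | Optimal expected time |
|---|---|
| ν\* < α | $(L+\tfrac12\log L)/D+O(1)$ |
| ν\* = α, K ≥ 2 | $(L+\log L)/D+O(1)$ |
| ν\* = α, K = 1 | $(L+\tfrac12\log L)/D+\dfrac{1-B(\alpha)/D}{\mathrm{kl}(\theta^0,\theta^\dagger)}\log L+o(\log L)$ |

Here θ† ∈ (α₀, θ⁰) solves kl(θ†,β) + (d−2) kl(θ†,α) = (d−1)D. If there is no solution, the term containing θ† is omitted. For K = d, every δ-correct procedure needs at least TL + c√L steps in expectation.

When θ† exists in the third case, the proof shows that any family as in Theorem 1(b) takes at least (1 − o(1)) log L / kl(θ⁰,θ†) expected samples from normal cells. Bounded exploration is then impossible.

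**Corollary 7 (odd arm).** Let Ξ = ℝ, d ≥ 3 and K = 1. Suppose it is known only that all cells but one have the same parameter. Then one family of δ-correct procedures attains T(θ)L + O(1) at every instance.

## 3. Notation and charts

Constants c, C > 0 do not depend on δ, and L is taken large. Let N = (N_a) be the action counts and Nⁱ = nᵢ(N) the cell counts. Let μ̂ᵢ be the empirical mean and θ̂ᵢ = (ψ′)⁻¹(μ̂ᵢ). An undefined estimate is regarded as lying in no box or ball.

The processes Zᵢ = Nⁱ(μ̂ᵢ − μᵢ) are orthogonal martingales. At a stopping time of finite mean, 𝔼Zᵢ = 0 and 𝔼Zᵢ² = ψ″(θᵢ)𝔼Nⁱ.

A *chart* is a sufficiently small box U centred at a point of Ω. Write γU for its dilation about the centre. We require that (R1)–(R4) hold near the closure of 2U, that this closure meets Θ only in Ω, and that the following three properties hold.

**Growth.** The function I_{t(z)}(z,·) is convex in λ_S and strongly convex on compact sets. Hence λʲ is Lipschitz, and the function grows quadratically near its constrained minimum, which is at least 1. So for z, θ ∈ U and λ ∈ P_j,

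$$I_{t(z)}(z,\lambda)-1\ \ge\ \max\Big\{0,\ c\min\big(1,|\lambda_S-\lambda^j(\theta)|^2\big)-C|z_S-\theta_S|^2\Big\}.\tag{3}$$

For j ∉ J the left side is at least c, by continuity.

**Coordinates.** For j ∈ J, the constant rank theorem gives C¹ coordinates (ξ, ξ′) ∈ ℝ^{r_j} × ℝ^{k_j} on V_S ∩ U_S, with Jacobian bounded above and below. Here ξ consists of r_j coordinates of λʲ, the map λʲ depends only on ξ, and ξ′ is an orthogonal projection of z. Uniformly in v ∈ ℝ^S, in ξ and in L, it follows that

$$\int L^{k_j/2}\big(1+\sqrt L\,|z(\xi,\xi')-v|\big)^{-d-1}d\xi'\le C,\qquad
\int_{V_S\cap U_S}L^{r_j/2}e^{-\sqrt L|\lambda^j(z)-v|}dz\le C.\tag{4}$$

**Proportions.** Let w° be the value of t/⟨t⟩ at the centre, and put ε₀ = min_{a∈𝒜\*} w°_a/(2|𝒜|). On 2U, each coordinate of t/⟨t⟩ is within ε₀ of the corresponding coordinate of w°.

Fix charts U¹, U², … such that the boxes ¼Uᵖ cover Ω.

## 4. Lower bounds

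Let θ ∈ Θ_h∖Λ_h and E = {τ < ∞, ĥ = h}. The probability ℙ_λ(τ ≤ n, ĥ = h) is continuous in λ. Hence δ-correctness gives ℙ_λ(E) ≤ δ for all λ ∈ Λ_h. The log-likelihood ratio of θ against λ at time τ is

$$R(\lambda)=I_N(\theta,\lambda)+(\theta-\lambda)\cdot Z .$$

**Lemma 8.** Suppose a δ-correct procedure has 𝔼_θτ ≤ TL + Δ, with 1 ≤ Δ ≤ L. Then:

(a) Every optimal dual q satisfies 𝔼_θ|τ − TL + g(q)·Z| ≤ Δ + 6T and Σ_a (1 − Γ_a(q)) 𝔼_θN_a ≤ Δ + 3T.

(b) For each η > 0, ℙ_θ(|τ − TL| ≥ ηL) ≤ C_ηΔ/L.

(c) If every optimal allocation observes cell i, then ℙ_θ(Nⁱ < cL) ≤ CΔ/L.

The constants are locally uniform on Ω.

*Proof.* Change measure separately on E and on its complement. For λ ∈ Λ_h this gives

$$\mathbb P_\theta(R(\lambda)\le L-u)\le e^{-u}+\min(\delta,e^{L-u}).$$

Integrating over u ≥ 0 gives 𝔼_θ(L − R(λ))₊ ≤ 3. Now use the identity

$$\tau-TL+g(q)\cdot Z=\sum_aN_a(1-\Gamma_a(q))+\int(R(\lambda)-L)\,dq .\tag{5}$$

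The left side has mean at most Δ. The sum is nonnegative, and the negative part of the integral has mean at most 3T. This proves (a).

Since |θ − λ| ≤ C(1 + I_**1**(θ,λ)), we have |g(q)| ≤ C. Also 𝔼|Z|² ≤ CL. Markov's and Chebyshev's inequalities now give (b).

For (c), restrict (1) to the actions that omit i. Its value then exceeds T, and may be infinite. By the minimax theorem, there are c′ > 0 and a finitely supported measure q′ of mass greater than T + 3c′ with Γ_a(q′) < 1 for all a ∌ i. These strict inequalities persist near θ in Ω. Therefore

$$\tau+CN^i\ge\int I_N(\theta,\lambda)\,dq'\ge(T+3c')L-\int(L-R)_+\,dq'-|g(q')\cdot Z| .$$

With probability at least 1 − CΔ/L, the right side is at least (T + 2c′)L and τ ≤ (T + c′)L. ∎

Taking expectations in (5) also gives the classical bound 𝔼_θτ ≥ T(L − 3).

**Proof of Proposition 3.** Suppose 𝔼τ ≤ TL + Δ with 1 ≤ Δ ≤ √L. For the two duals q and q̃, put W = (g(q) − g(q̃))·Z. Lemma 8(a) gives 𝔼|W_τ| ≤ 2Δ + 12T.

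Let σ = min(τ, ⌈2TL⌉). Parts (b) and (c) give 𝔼W_σ² ≥ cL, and Burkholder's inequality gives 𝔼W_σ⁴ ≤ CL². By optional stopping and Hölder's inequality,

$$\mathbb E|W_\tau|\ge\mathbb E|W_\sigma|\ge(\mathbb EW_\sigma^2)^{3/2}(\mathbb EW_\sigma^4)^{-1/2}\ge c\sqrt L .\qquad∎$$

The next lemma is the source of the estimation cost. All instances in a fibre of λʲ must share the error budget δ of a single alternative.

**Lemma 9.** Fix a chart and j ∈ J. Let λ(θ) ∈ P_j be a Borel function of λʲ(θ) with λ(θ)_S = λʲ(θ). For a δ-correct procedure, let 𝒢 = {θ ∈ V ∩ U : 𝔼_θτ ≤ T(θ)L + √L}. Then

$$\int_{\mathcal G}\exp\Big(L+\frac{k_j}2\log L-I_{\mathbb E_\theta N}(\theta,\lambda(\theta))\Big)d\theta\le C .$$

*Proof.* Define an estimator θ̃ of θ_S as follows, with c as in Lemma 8(c). If each cell of S has been observed at least ⌈cL⌉ times by time τ, take the mean of its first ⌈cL⌉ observations, clip it to the range of means of the chart, and apply (ψ′)⁻¹. Otherwise take the centre of U_S. For θ ∈ 𝒢, Lemma 8(c) gives

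$$\mathbb E_\theta\log\big(1+\sqrt L\,|\tilde\theta-\theta_S|\big)\le C+CL^{-1/2}\log L\le C .$$

Put

$$H_\theta=1+\mathbf 1_E\,\delta^{-1}L^{k_j/2}\big(1+\sqrt L\,|\tilde\theta-\theta_S|\big)^{-d-1}.$$

Since ℙ_θ(E) ≥ 1 − δ, we have 𝔼_θ log H_θ ≥ L + (k_j/2) log L − C. Jensen's inequality and a change of measure give

$$\exp\big(\mathbb E_\theta\log H_\theta-I_{\mathbb E_\theta N}(\theta,\lambda(\theta))\big)\le\mathbb E_\theta\big[H_\theta e^{-R(\lambda(\theta))}\big]\le\mathbb E_{\lambda(\theta)}H_\theta .$$

The right side depends only on θ_S, so it suffices to integrate it in (ξ, ξ′). For fixed ξ, the alternative λ(θ) is fixed. By (4), the integral over ξ′ is at most C + Cδ⁻¹ℙ_{λ(θ)}(E) ≤ 2C. ∎

**Proof of Theorem 2(b).** It suffices to work in one chart. Off 𝒢 the integrand is bounded. On 𝒢, an optimal dual is supported on the points λʲ(θ), j ∈ J, so

$$\mathbb E_\theta\tau\ge\int I_{\mathbb E_\theta N}(\theta,\lambda)\,dq\ge T(\theta)\min_{j\in J}I_{\mathbb E_\theta N}(\theta,\lambda^j(\theta)).$$

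Sum Lemma 9 over j. ∎

**Proof of Theorem 1(b).** Put x^L = (𝔼_θN − Lt(θ))/log L. Then ⟨x^L⟩ is the ratio in the theorem, and x^L_a ≥ 0 off 𝒜\*. We show that x^L satisfies (2) in the limit.

*Exploration constraints.* Let θ′ ∈ 𝓑(θ) and F = {τ ≥ (T(θ) + T(θ′))L/2}. Lemma 8(b) gives ℙ_θ(F) → 1 and ℙ_{θ′}(F) ≤ L^{−1+o(1)}. By data processing,

$$I_{\mathbb E_\theta N}(\theta,\theta')\ge\mathbb P_\theta(F)\log\frac1{\mathbb P_{\theta'}(F)}-\log2\ge(1-o(1))\log L .$$

Since I_{t(θ)}(θ,θ′) = 0, we get liminf I_{x^L}(θ,θ′) ≥ 1.

*Estimation constraints.* For v ∈ ℚᵈ, apply Lemma 9 with λ(θ) the point of F_j(θ) = {λ ∈ P_j : λ_S = λʲ(θ)} nearest to v. The set of θ ∈ 𝒢 with I_{x^L}(θ,λ(θ)) ≤ k_j/2 − ε has volume at most CL^{−ε}. This is summable along the sequence, and each θ in V ∩ U eventually belongs to 𝒢. By Borel–Cantelli, for almost every θ,

$$\liminf I_{x^L}(\theta,\lambda)\ge k_j/2$$

for all j ∈ J and all λ in a dense subset of F_j(θ).

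*Passing to the limit.* Fix such a θ. The lower limit κ′ of ⟨x^L⟩ is nonnegative, and we may assume it is finite. Pass to a subsequence attaining it. By Lemma 8(a) and (R3), the coordinates x^L_a with a ⊄ S are bounded, so we may assume they converge to limits x̄_a. These limits determine nᵢ(x̄) for i ∉ S, and they satisfy the exploration constraints.

Up to errors tending to zero, x^L satisfies the following finite linear system:

- ⟨x⟩ ≤ κ′;
- x_a ≥ 0 off 𝒜\*, and x_a = x̄_a for a ⊄ S;
- for each j ∈ J,

$$\sum_{i\in S}n_i(x)\,\mathrm{kl}(\theta_i,\lambda^j_i(\theta))\ge\frac{k_j}2-\inf_{\lambda\in F_j(\theta)}\sum_{i\notin S}n_i(\bar x)\,\mathrm{kl}(\theta_i,\lambda_i).$$

By Farkas' lemma the system has an exact solution. That solution satisfies (2), so κ ≤ κ′. ∎

## 5. The stopping rule

Let pₙ(z) be the likelihood at time n. Let γ be a probability measure with a positive continuous density on Ξ. To each λ attach the measure

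$$\pi_\lambda=2^{-d-1}\sum_{S\subseteq[d]}\gamma^{\otimes S}\otimes\mathrm{Dirac}(\lambda_{S^c})
+\sum_p c_p\sum_{j\in J}\Big(L^{r_j/2}e^{-\sqrt L|\lambda^j(z)-\lambda_S|}\,dz\big|_{V_S\cap U_S}\Big)\otimes\gamma^{\otimes S^c}.$$

In the second sum, the data V, U, S, J, λʲ, r_j are those of chart p. This sum concentrates on instances whose least favourable alternative is close to λ. By (4), we can choose c_p > 0, independent of λ and L, so that π_λ has mass at most 1. Put

$$M_n(\lambda)=\int\frac{p_n(z)}{p_n(\lambda)}\,\pi_\lambda(dz).$$

This is continuous in λ. **Stop and declare h as soon as inf_{λ∈Λ_h} Mₙ(λ) ≥ 1/δ.**

Under ℙ_θ, the process Mₙ(θ) is a nonnegative martingale starting at a value at most 1. An error requires it to reach 1/δ. By Ville's inequality, the rule is δ-correct for every sampling rule.

We need two lower bounds on Mₙ. Both use the fact that cell i contributes Nⁱ[kl(θ̂ᵢ,λᵢ) − kl(θ̂ᵢ,zᵢ)] to log(pₙ(z)/pₙ(λ)).

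First, suppose θ̂_S lies in a fixed compact set. Integrating the first part of π_λ over |zᵢ − θ̂ᵢ| ≤ cn^{−1/2}, i ∈ S, gives

$$\log M_n(\lambda)\ge\sum_{i\in S}N^i\,\mathrm{kl}(\hat\theta_i,\lambda_i)-\frac d2\log n-C.\tag{6}$$

Second, suppose that in some chart θ ∈ V ∩ ½U, θ̂ ∈ U, j ∈ J and n ≤ 9T(θ)L. Integrate the second part of π_λ over the ball of radius L^{−1/2} around θ_S in V_S. This ball has volume cL^{−(r_j+k_j)/2}. For i ∉ S, integrate over |zᵢ − θ̂ᵢ| ≤ c(Nⁱ)^{−1/2}. We obtain

$$\log M_n(\lambda)\ge I_N(\hat\theta,\lambda)-\frac{k_j}2\log L-\sqrt L\,|\lambda_S-\lambda^j(\theta)|-C\big(1+L|\hat\theta_S-\theta_S|^2\big)-\frac12\sum_{i\notin S}\log N^i.\tag{7}$$

All our sampling rules switch to round robin at time ⌈L log L⌉. For n ≥ 3L log L, every cell then has at least cn observations. For θ ∈ Θ_h∖Λ_h, Chernoff's bound and (6) with S = [d] give ℙ_θ(τ > n) ≤ Ce^{−cn} for these n. Hence, locally uniformly,

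$$\mathbb E_\theta\tau=\mathbb E_\theta\tau'+o(1),\qquad\text{where }\tau'=\min(\tau,3L\log L).\tag{8}$$

## 6. Tracking at bounded cost

Fix a chart and an offset y ∈ ℝ^𝒜. Regard t/⟨t⟩ as a function of the means of the cells in S. Interpolate it with w° by a smooth cutoff to obtain a map w from ℝ^S to the simplex on 𝒜\*. This map has bounded first and second derivatives, agrees with t/⟨t⟩ on the chart, and stays within ε₀ of w° in each coordinate. Put

$$s=\sum_{a\in\mathcal A^*}(N_a-y_a),\qquad X_a=N_a-y_a-s\,w_a(\hat\mu_S)\quad(a\in\mathcal A^*).$$

The coordinates of X sum to zero.

**Tracking rule.** First play each a ∈ 𝒜\* until N_a ≥ y_a + √L w°_a. Afterwards, always play an action that minimizes X_a.

Tracking begins after a pilot stage. Call the pilot history *admissible* if its length, |y| and |Z⁰| are at most L^{1/4}, where Z⁰ is the value of Z_S at its end. In this section, probabilities are conditional on an admissible history, and μ, μ̂ denote μ_S, μ̂_S.

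**Lemma 10.** Let F be a bounded C² function with bounded first and second derivatives and F(μ) > 0. Let C₁ ≥ 1, let ℓ ∈ [L, 2L], and let ρ > 0 be sufficiently small. Run tracking indefinitely. After its first stage, let

- σ be the first time that sF(μ̂) ≥ ℓ + C₁|X|;
- ζ be the first time that |μ̂ − μ| > ρ.

Put ν = min(σ, ζ) and uᵢ = nᵢ(w(μ)). With probability at least 1 − Ce^{−c√L}, we have σ < ζ and s_σ ≤ 8L/F(μ). Moreover,

$$F(\mu)\,\mathbb Es_\nu\le\ell-\sum_{i\in S}\frac{\partial_iF(\mu)}{u_i}Z^0_i+C .$$

The constants are uniform when μ ranges over a compact set, F(μ) is bounded below, and the bounds on F are uniform.

*Proof.* **Step 1: counts.** After the first stage, an action is played only when X_a ≤ 0. By induction, N_a − y_a ≤ s(w°_a + ε₀) + 1 for all a ∈ 𝒜\*. Subtracting these bounds for the other actions from s gives N_a − y_a ≥ sw°_a/2 − |𝒜|. Since s ≥ √L, we have cs ≤ Nⁱ ≤ Cs for i ∈ S. Chernoff's bound, summed over sample sizes, gives ℙ(ζ < ∞) ≤ Ce^{−c√L}.

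**Step 2: drifts.** Put G = sF(μ̂) − ℓ. In Steps 2 and 3, Δ denotes a one-step increment from a time before ν, and 𝔼′ denotes its conditional expectation.

A new observation changes μ̂ᵢ by its deviation from μ̂ᵢ divided by Nⁱ + 1. By Step 1, ΔG and ΔX therefore have a uniformly bounded exponential moment. Taylor's formula gives

$$\mathbb E'\Delta G=F(\mu)+O(\rho+1/s),\qquad \mathbb E'\Delta X=e_a-w(\hat\mu)+O(\rho+1/s),$$

where e_a is the unit vector of the action played. Since X_a is the least coordinate of X and the coordinates sum to zero,

$$X\cdot(e_a-w)=-\sum_{a'}w_{a'}(X_{a'}-X_a)\le-c|X| .$$

Also Δ|X| ≤ X·ΔX/|X| + |ΔX|²/(2|X|). So for small ρ and large L there is a constant x₀ such that

$$\tfrac12F(\mu)\le\mathbb E'\Delta G\le2F(\mu),\qquad\mathbb E'\Delta|X|\le-c\ \text{ whenever }|X|\ge x_0 .$$

**Step 3: overshoot.** Put Y = G + b|X|, with b ≥ 1 so large that 𝔼′ΔY ≤ −1 whenever |X| ≥ x₀. For small η > 0, we then have 𝔼′Δe^{ηY} ≤ 0 whenever |X| ≥ x₀.

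Let φ(g) = 1/(1 + e^{−ηg}). If |X| < x₀ at a time before σ, then G < C₁x₀, and so

$$\mathbb E'\Delta e^{\eta Y}\le Ce^{\eta G}\le C'\varphi'(G).$$

On the other hand, |φ″| ≤ ηφ′. Hence, at every time before ν and for small η,

$$\mathbb E'\Delta\varphi(G)\ge\varphi'(G)\Big(\mathbb E'\Delta G-\frac\eta2\,\mathbb E'\big[(\Delta G)^2e^{\eta|\Delta G|}\big]\Big)\ge c\,\varphi'(G).$$

Thus e^{ηY} − C″φ(G) is a supermartingale up to ν. At the end of the first stage, Y ≤ C√L − L ≤ 0. Since 0 ≤ φ ≤ 1, Fatou's lemma gives

$$\mathbb Ee^{\eta Y}\le C\quad\text{at every stopping time up to }\nu .\tag{9}$$

Before ζ we have Y ≥ sF(μ)/2 − 2L. So (9) gives

$$\mathbb P(s_\nu>s)\le C\exp\big(-\eta(sF(\mu)/2-2L)\big).$$

This proves the probability statement, and it shows that 𝔼s_ν² ≤ CL².

**Step 4: Wald's identity.** On {σ < ζ} we have G_ν ≥ 0 and s_ν ≥ cL. Put e = μ̂ − μ at time ν, so that eᵢ = Zᵢ/Nⁱ. By (9) and the bound 𝔼|Z_S(ν)|² ≤ CL,

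$$\mathbb E\big[G_\nu+|X_\nu|+s_\nu|e|^2;\ \sigma<\zeta\big]\le C .$$

Moreover, Nⁱ = suᵢ + O(s|e| + |X| + L^{1/4}). On {σ < ζ}, Taylor's formula therefore gives

$$\ell+G_\nu=s_\nu F(\mu)+\sum_{i\in S}\frac{\partial_iF(\mu)}{u_i}Z_i(\nu)+O\big(1+|X_\nu|+s_\nu|e|^2\big).$$

By Cauchy–Schwarz, the complementary event contributes o(1) to the means of s_ν and Z_S(ν). Take expectations and use 𝔼Z_S(ν) = Z⁰. ∎

We now combine tracking with the stopping rule.

**Lemma 11.** Fix a chart, a vector x ∈ ℝ^𝒜 and u₀ ∈ (0,1]. Track with y = x log L from an admissible history. There is a constant C₀ such that

$$\mathbb E\tau'\le\ell\,\langle t(\theta_S)\rangle+\sum_{a\in\mathcal A^*}y_a+\sum_{a\notin\mathcal A^*}N_a+b(\theta)\cdot Z^0+C\tag{10}$$

holds in each of the following cases. Here t(θ_S) is the chart's allocation.

(i) θ_S ∈ ½U_S and ℓ = L + C₀ log L.

(ii) θ ∈ V ∩ ½U, the estimate θ̂_{Sᶜ} lies in U_{Sᶜ}, we have N_a ≥ y_a off 𝒜\*, and ℓ ∈ [L, 2L] satisfies

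$$\ell+I_y(z,\lambda)\ge L+\frac{k_j}2\log L+\frac12\sum_{i\notin S}\log N^i+C_0\tag{11}$$

whenever z_{Sᶜ} = θ̂_{Sᶜ}, |z_S − θ_S| ≤ u₀, j ∈ J, λ ∈ P_j and |λ_S − λʲ(θ)| ≤ u₀.

The vector b(θ) is bounded. In case (ii) it depends only on θ, and not on the chart.

*Proof.* Apply Lemma 10 with F(m) = 1/⟨t⟩ − C₁|m − μ|², where t is evaluated at the parameter with mean m. Cut F off smoothly outside the chart. Then F(μ) = 1/⟨t(θ_S)⟩. In case (ii), ∇F(μ) and uᵢ are determined by the fixed selection t, so they do not depend on the chart.

The elapsed time equals s plus the two sums in (10). It therefore suffices to show that the test has stopped by time σ on the event {σ < ζ, s_σ ≤ 8L/F(μ)}. On this event σ precedes the switch to round robin, and the complementary event contributes o(1) to 𝔼τ′.

Take C₁ larger than every value of 1/t_a on the chart, for a ∈ 𝒜\*. The definition of σ then gives, at time σ,

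$$N_a\ge\ell't_a(\hat\theta_S)+y_a\quad(a\in\mathcal A^*),\qquad\text{where }\ell'=\ell+C_1s|\hat\mu-\mu|^2 .\tag{12}$$

In particular, N_a ≥ (ℓ − C log L) t_a(θ̂_S). In case (i), feasibility of t and (6) give log M ≥ L on all of Λ_h.

In case (ii), let λ ∈ P_j and u = |λ_S − λʲ(θ)|. If j ∉ J or u > u₀, the growth property gives I_{t(θ̂)}(θ̂,λ) ≥ 1 + c for small ρ. Then (6) again suffices.

Otherwise, put e = |θ̂_S − θ_S|. By (12) and (3),

$$I_N(\hat\theta,\lambda)\ge\ell'+cLu^2-CLe^2+I_y(\hat\theta,\lambda).$$

Insert this in (7). We have cLu² − √L u ≥ −C. Also s ≥ ℓ⟨t(θ̂_S)⟩ ≥ cL, so ℓ′ − ℓ ≥ cC₁Le². None of these constants depends on C₁, so a large C₁ absorbs all the terms in Le². Now (11) gives log M(λ) ≥ L. ∎

## 7. Upper bounds

### Proof of Theorem 2(a)

The pilot has ⌈log²L⌉ rounds. In each round, find the first p with θ̂ ∈ ¼Uᵖ and play once each action in that chart's 𝒜\*. If there is no such p, play every action once. Each round observes all cells, since S = [d].

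After the pilot, select a chart in the same way and track with y = 0. If no chart is selected, use round robin.

Fix θ ∈ ¼U^{p₀} ∩ Ω. If θ̂ is close enough to θ, the selected index p is at most p₀ and θ ∈ ½Uᵖ. The selected 𝒜\* is then the support of t(θ). After m rounds, θ̂ fails to be this close with probability at most Ce^{−cm}. So the expected number of pilot plays outside the support of t(θ) is O(1).

Except with probability Ce^{−c log²L}, the history is admissible and Lemma 11(ii) applies with ℓ = L + (k/2) log L + C₀. Average (10) over the pilot. By optional stopping 𝔼Z⁰ = 0, and the exceptional event contributes o(1). Now (8) gives the result. All the estimates are locally uniform in θ. ∎

### Proof of Theorem 1(a)

Fix a compact set 𝒦 ⊂ Ω and ε > 0.

**Plans.** For θ° ∈ 𝒦, choose a chart with θ° ∈ ¼U. Take a nearly optimal solution of (2) at θ°, multiply it by a number slightly greater than 1, and add a small multiple of **1**. This gives a vector x such that:

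- ⟨x⟩ ≤ κ(θ°) + ε;
- x_a > 0 off 𝒜\*;
- the last two families of constraints in (2) hold with slack 2η, for some η > 0.

Call θ′ ∈ 𝒦 *suitable* if S(θ′) = S and θ′_S ∈ ½U_S. Since S(·) is locally constant, the unsuitable points form a compact set. We need two facts.

*If θ′ is suitable, then T(θ′) = ⟨t(θ′_S)⟩.* Indeed, the chart's allocation t(θ′_S) is feasible at θ′ against Λ_h. This forces θ′ ∈ Θ_h and gives one inequality. Conversely, an optimal allocation at θ′ observes only S, so it is feasible at any z ∈ U with z_S = θ′_S.

*If θ′ is unsuitable and θ′_S = θ°_S, then θ′ ∈ 𝓑(θ°).* Indeed, t(θ°) is feasible at θ′. It is not optimal there, because S(θ′) ≠ S.

By the second fact, the open sets {θ′ : I_{x+Rt(θ°)}(θ°,θ′) > 1 + η}, which increase with R, cover the unsuitable points. Choose R so that one of them covers, and so that v = x + Rt(θ°) has positive entries.

There are ω ∈ (0, ε) and u₀ > 0 such that the ball of radius 4ω around θ° lies in ½U and, for all z and θ in this ball,

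$$I_v(z,\theta')\ge1+\eta\quad\text{for all unsuitable }\theta',\tag{13}$$

$$I_x(z,\lambda)\ge k_j/2+\eta\quad\text{for }j\in J,\ \lambda\in P_j,\ |\lambda_S-\lambda^j(\theta)|\le u_0.\tag{14}$$

Inequality (13) follows from compactness. For (14), take a sequence of counterexamples with ω, u₀ → 0. Since nᵢ(x) > 0 for i ∉ S, the points λ stay bounded. A limit point then contradicts the slack 2η.

Call these data a *plan*. Choose finitely many plans whose balls of radius ω cover 𝒦. Let ω₀ be half the least radius. Decrease η and u₀ so that they are common to all plans and u₀ ≤ ω₀.

**The sampling rule.**

1. Play every action ⌈√(log L)⌉ times. Select a plan with |θ̂ − θ°| < 2ω.
2. Raise the counts to N_a = ⌈v_a log L⌉. Accept the plan if now |θ̂ − θ°| < 3ω.
3. If no plan was selected or accepted, raise all counts to ⌈log²L⌉ and select a plan with |θ̂ − θ°| < 2ω. If there is none, use round robin from then on.
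4. Track in the chart of the final plan, with y = x log L.

**The cost.** Let θ ∈ 𝒦 be the true instance. Call the pilot *bad* if it ends with no plan, or with a plan for which θ is unsuitable, or with |Z⁰| > log²L.

By (13), accepting in step 2 a plan for which θ is unsuitable requires

$$\sum_iN^i\,\mathrm{kl}(\hat\theta_i,\theta_i)\ge(1+\eta)\log L .$$

For each of the finitely many plans, the counts are deterministic. The corresponding terms are independent, and each has tail at most 2e^{−u} by Chernoff's bound. So this event has probability O(L^{−1−η/2}).

An estimate within ω₀ of θ in step 3 yields a plan for which θ is suitable. The other ways of being bad therefore have probability O(e^{−c log²L}). Since τ′ ≤ 3L log L, bad pilots contribute o(1) to 𝔼τ′.

Let ℰ be the event that the estimates in steps 1 and 2 are both within ω₀ of θ. Then ℙ(ℰᶜ) ≤ Ce^{−c√(log L)}. Given any pilot that is not bad, Lemma 11(i) bounds the conditional mean of τ′ by T(θ)L + C log²L. The excess contributed by ℰᶜ is therefore o(1).

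On ℰ, the first plan is accepted and |θ − θ°| < 2.5ω. Each cell outside S has O(log L) observations. So (14) implies (11) with ℓ = L. For a pilot in ℰ that is not bad, Lemma 11(ii) bounds the conditional mean of τ′ by

$$T(\theta)L+\langle x\rangle\log L+C(1+|Z^0|).$$

Finally, 𝔼[|Z⁰|; ℰ] = O(√(log L)). Combining these estimates with (8), we get, uniformly on 𝒦 for large L,

$$\frac{\mathbb E_\theta\tau-T(\theta)L}{\log L}\le\sup_{\theta^\circ\in\Omega,\ |\theta^\circ-\theta|\le3\varepsilon}\kappa(\theta^\circ)+2\varepsilon .$$

Take compact sets 𝒦_m increasing to Ω and ε_m = 1/m. Use the m-th procedure for L ∈ [L_m, L_{m+1}), where L_m increases fast enough. Local boundedness of κ gives the first assertion, and continuity at θ gives the second. ∎

## 8. Genericity and the applications

**Proof of Proposition 4.** The function ψ is definable in the real exponential field, which is o-minimal [22]. Duals need only one atom in each P_j. Hence Θ′, S, t, 𝒜\*, J, the maps λʲ and their ranks are all definable.

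By C² cell decomposition [7], there is a definable open set Ω of full measure in Θ′ on which the functions are C² and the discrete data are locally constant. Locally on Ω, optimal allocations use only actions contained in S. So the set of optimal allocations, and its element of least norm, depend only on z_S. This gives (R1)–(R4). Finally, κ is definable and hence continuous almost everywhere. ∎

**Proof of Corollary 5.** Here P_j = {λ : λ_j ≥ λ_h} for j ≠ h. The point λʲ(θ) is θ with coordinates h and j replaced by ν_j, where

$$\psi'(\nu_j)=\frac{t_h\mu_h+t_j\mu_j}{t_h+t_j}.$$

By [8, Theorem 5], the optimal allocation is unique and positive, and is characterized by

$$t_h\,\mathrm{kl}(\theta_h,\nu_j)+t_j\,\mathrm{kl}(\theta_j,\nu_j)=1\quad(j\ne h),\qquad\sum_{j\ne h}\frac{\mathrm{kl}(\theta_h,\nu_j)}{\mathrm{kl}(\theta_j,\nu_j)}=1 .$$

The first equations define each t_j as an analytic function of (θ, t_h), with ∂t_j/∂t_h < 0. Then ∂ν_j/∂t_h > 0, so the last sum has a negative derivative in t_h. By the implicit function theorem, t is analytic on the convex set Θ_h.

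The rank of λʲ is d − 1 wherever the gradient of ν_j in (θ_h, θ_j) is nonzero. Since θ_j < ν_j < θ_h, this gradient does not vanish identically. Its zero set is therefore relatively closed and null. Off these sets, k_j = 1.

For Gaussian arms, rescale to unit variance and put Δ_j = θ_h − θ_j and Y = 2/t_h. The equations become θ_h − ν_j = Y/Δ_j and Σ_j (Y/(Δ_j² − Y))² = 1. Thus Y ≤ Δ_min²/2, and Y is increasing and homogeneous of degree 2 in the gaps. Euler's identity gives ∂Y/∂θ_h ≤ 2Y/Δ_min ≤ Δ_min. Hence ∂ν_j/∂θ_h ≥ Y/Δ_j² > 0 everywhere. ∎

**Proof of Corollary 6.** Let K < d. The attainable cell frequencies form the polytope {u ∈ [0,1]ᵈ : Σuᵢ = K}. For z near θ, we have 1/T_h(z) = max_u min_{j≠h} f_j(z,u), where

$$f_j(z,u)=u_j\,\mathrm{kl}(z_j,\beta)+\min_{\nu\le\alpha}\sum_{i\ne j}u_i\,\mathrm{kl}(z_i,\nu).$$

Each f_j is concave in u. Let Φ(z,p) be the maximum under the constraint u_h = p. It is concave in p.

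*The optimum at θ.* By symmetry, it is optimal to give all normal cells the same frequency (K − p)/(d − 1). Hence

$$\Phi(\theta,p)=\min_{\nu\le\alpha}\,[pA(\nu)+(K-p)B(\nu)],\qquad\partial_p\Phi=A(\nu_p)-B(\nu_p).$$

The minimizer is ν_p = min(α, ν̃_p). Here ν̃_p is the parameter of a weighted average of the two means, and it has a positive derivative in p. The minimax theorem gives 1/T = D and ν\* = ν_{p\*}, where p\* is a maximizer. Our standing assumption says that ∂_pΦ(θ,0) > 0.

Define Ω by removing the three sets

$$\{A(\alpha)=B(\alpha)\},\qquad\{\tilde\nu_1=\alpha\},\qquad\{A(\tilde\nu_1)=B(\tilde\nu_1)\}.$$

Each is the zero set of a nonzero analytic function of (θ⁰, θ¹) ∈ Ξ², so each is null. For the third function, evaluate on the diagonal. On Ω there are two possibilities:

- p\* = 1 and ∂_pΦ(θ,1) > 0;
- p\* ∈ (0,1), ν\* < α and ∂²_pΦ(θ,p\*) < 0.

*Regularity when K ≥ 2 or p\* < 1.* The frequencies of the normal cells lie in (0,1), and the f_j are smooth near the optimum. For a normal cell i, the derivative ∂f_j/∂uᵢ equals kl(θ⁰,β) if i = j, and kl(θ⁰,ν\*) otherwise. These two numbers differ.

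So for (z,p) near (θ,p\*), the implicit function theorem gives a smooth, locally unique frequency vector u(z,p) with u_h = p that equalizes the f_j. It also gives a probability vector (q_j), close to uniform, for which Σ_j q_j ∂f_j/∂uᵢ is the same for all normal cells i.

By concavity, u(z,p) maximizes Σ q_j f_j subject to u_h = p, and hence it maximizes min_j f_j. Any other maximizer also equalizes the f_j. Since the set of maximizers is convex, local uniqueness makes u(z,p) the only one.

Thus Φ is smooth near (θ,p\*). Its maximizer in p is either constantly 1 or smooth by the implicit function theorem. The optimal frequency vector is therefore unique, smooth in z, positive, and in the relative interior of a fixed face of the polytope. Take t/⟨t⟩ to be its maximum-entropy representation as a mixture of actions. This representation is smooth and has constant support. So (R1)–(R3) hold with S = [d].

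All j ≠ h belong to J, and λʲ(θ) equals β in cell j and ν\* elsewhere. We have dim V = 2. If ν\* = α, the rank is 0 and k = 2. If ν\* < α, then ν\* either equals ν̃₁ or solves A = B. In both cases ∂ν\*/∂θ¹ ≠ 0, so the rank is 1 and k = 1. Theorem 2 gives the first two rows.

*The case K = p\* = 1.* Here ν\* = α and D = A(α) > B(α). For z near θ, the allocation that puts weight 1/kl(z_h,α) on cell h is feasible. Spread the same mass uniformly over the d − 1 alternatives with β in one normal cell and α elsewhere. This measure has Γ_{\{h\}} = 1, and every other Γ_a is close to B(α)/D < 1. So it is an optimal dual, and θ is regular with S = {h} and k_j = 1.

The set 𝓑(θ) consists of the instances with target h, the same θ¹, and normal parameter in (α₀, θ†). It is empty if θ† does not exist. By symmetry, we may take x in (2) to be constant on the normal cells, with total m ≥ 0. The program becomes

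$$\min\big\{x_h+m:\ x_hD+mB(\alpha)\ge\tfrac12,\ \ m\,\mathrm{kl}(\theta^0,\theta^\dagger)\ge1\big\},$$

where the last constraint is absent if θ† does not exist. Its value is the coefficient of log L in the third row, and it is continuous almost everywhere. Theorem 1 applies.

*The case K = d.* There is only one action. Each of the d − 1 distinct closest alternatives, given mass T, is an optimal dual. Proposition 3 applies. ∎

**Proof of Corollary 7.** Repeat the preceding argument, deleting the terms kl(·,β) and the constraint ν ≤ α. Now Φ(θ,0) = Φ(θ,1) = 0. So at every instance p\* ∈ (0,1) and ∂²_pΦ < 0.

The two values of ∂f_j/∂uᵢ are 0 and kl(θ⁰,ν\*) > 0, so (R1)–(R3) follow as before. The point λʲ(θ) equals θ⁰ in cell j and ν\* elsewhere. Since ∂ν\*/∂θ¹ ≠ 0, the rank is 2 and k = 0. Theorem 2(a) then matches the bound T(L − 3) up to O(1). ∎

## 9. Scope

The results are asymptotic in δ for a fixed model. The O(1) constants are not explicit, and the procedures are not tuned for practical use. Proposition 3 gives a √L lower bound at some irregular instances, but we do not determine its coefficient. Nonparametric hypotheses are not covered.
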